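\documentclass[a4paper,11pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Ends of Ricci Shrinkers with Unbounded Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
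\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\lx}{\mathfrak{l}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $n\geq 4$ and for every even $k\geq 4$, we construct an end of a gradient shrinking Ricci soliton whose scalar curvature grows like $r^{2-4/k}$ and whose volume grows like $r^{2-2/k}$. These ends are complete manifolds with compact boundary. Along every integral curve of $\nabla f$ outside a hypersurface, the Type~I bound fails and the rescaled geometry converges to the product of a line and the Bryant soliton. Hence, even in dimension four, the soliton equation near infinity implies neither a bound on the scalar curvature nor any improvement of $S\leq f$ by a power.
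\end{abstract}

\section{Introduction}

The purpose of this article is to decide whether the soliton equation forces the scalar curvature to be bounded on an end of a gradient shrinking Ricci soliton. We show that it does not, in any dimension $n\geq 4$.

A \emph{Ricci shrinker} is a complete Riemannian manifold $(M^n,g)$ together with a function $f$ such that
\begin{equation}\label{shrinker}
\Ric_g+\nabla^2 f=\tfrac12 g.
\end{equation}
We write $S$ for the scalar curvature and normalise $f$ by $S+|\nabla f|^2=f$. Since $f$ grows like a quarter of the squared distance \cite{CZ}, the scalar curvature grows at most quadratically. Whether it must be bounded is a basic open problem, already for $n=4$.

Much of the theory of ends rests on such a bound. For four-dimensional shrinkers with bounded scalar curvature, Munteanu and Wang proved that $|\Rm|\leq CS$ \cite{MW15} and, building on Naber \cite{Na}, described the limits along integral curves of $\nabla f$ \cite{MW19}. Under the same hypothesis, Li and Zhang \cite{LZa} showed that the tangent space at infinity is unique. In the K\"ahler case the bound is a theorem, due to Li and Wang for surfaces \cite{LW} and to Li and Zhang in general \cite{LZb}.

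Bertellotti and Buzano \cite{BB} reduced the hypothesis to a single curve. Let $\psi_t$ be the flow of $(1-t)^{-1}\nabla f$ with $\psi_0=\mathrm{id}$, so that $g(t)=(1-t)\psi_t^*g$ is a Ricci flow. The scalar curvature is of \emph{Type~I at $q$} if $(1-t)S(q,t)=S(\psi_t(q))$ stays bounded as $t\nearrow 1$. They proved that, if $n=4$ and $\psi_t(q)$ goes to infinity, this condition implies that $(M,g,\psi_t(q))$ subconverges smoothly to a shrinker which splits a line. They also raised the problem of removing the condition. We study this problem for ends in the following sense.

\begin{defn}
A \emph{shrinking end} is a connected, non-compact, metrically complete Riemannian manifold $(E,g)$ with compact boundary, together with a proper solution $f$ of \eqref{shrinker} which is constant on $\partial E$ and whose gradient points inwards there.
\end{defn}

Every non-compact component of a regular superlevel set of the potential of a Ricci shrinker is a shrinking end. On any shrinking end, $\psi_t$ and $g(t)$ are defined for $t\in[0,1)$. We write $r$ for the distance from $\partial E$.

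\begin{theorem}[Ends with Unbounded Scalar Curvature]\label{main}
Let $n\geq 4$ and let $k\geq 4$ be even. There exists a shrinking end $(E^n,g,f)$, diffeomorphic to $\Sph^{n-1}\times[0,\infty)$ and invariant under $O(n-1)\times\Z_2$, with the following properties.
\begin{enumerate}
\item $\max_{\{r=R\}}S=(k^{-2}+o(1))\,R^{2-4/k}$ as $R\to\infty$.
\item $\Vol\{r\leq R\}=(c_{n,k}+o(1))\,R^{2-2/k}$ for a constant $c_{n,k}>0$.
\item The potential has no critical points and satisfies $S+|\nabla f|^2=f=(\frac14+o(1))r^2$. There are $c,C>0$ such that $S\geq c$, $|\Rm|\leq CS$ and $\Vol B(z,S(z)^{-1/2})\geq cS(z)^{-n/2}$ for all $z\in E$.
\end{enumerate}
\end{theorem}

On these ends the Type~I condition fails on an open and dense set.

\begin{theorem}[Type II Behaviour along Integral Curves]\label{curves}
Let $(E,g,f)$ be the end constructed in Theorem \ref{main} and let $\Sigma$ be the hypersurface fixed by $\Z_2$. For $q\in E$ put $q_t=\psi_t(q)$. As $t\nearrow 1$, the following hold, with convergence in the pointed smooth Cheeger-Gromov sense.
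\begin{enumerate}
\item If $q\notin\Sigma$, then $S(q,t)=(c(q)+o(1))(1-t)^{-2+2/k}$ with $c(q)>0$. Moreover, $(E,S(q_t)g,q_t)$ converges to the product of $\R$ and the $(n-1)$-dimensional Bryant soliton, based at the tip. In particular, $(E,g,q_t)$ has no smooth subsequential limit.
\item If $q\in\Sigma$, then $(E,g,q_t)$ converges to the shrinking cylinder $\R^2\times\Sph^{n-2}$.
\end{enumerate}
\end{theorem}

Filling in $\partial E$ with a ball and taking $k$ large, we obtain the next statement.

\begin{cor}[No Power Improvement of the Quadratic Bound]\label{cor}
For every $n\geq4$ and $a<2$, there is a complete metric on $\R^n$ which solves \eqref{shrinker} outside a compact set and satisfies $\limsup_{r\to\infty} r^{-a}S=\infty$.
\end{cor}

We do not claim that our ends extend to complete shrinkers, and the boundedness problem for complete shrinkers remains open. What we prove is that no argument confined to a neighbourhood of infinity can solve it, even if one assumes non-collapsing, $|\Rm|\leq CS$, a positive lower bound for $S$, and one integral curve with a smooth cylindrical limit. In the same sense, the Type~I hypothesis cannot be dropped from \cite[Theorem~1.8]{BB}. To our knowledge, these are the first shrinking ends with unbounded scalar curvature, and the first whose order of volume growth is not an integer.

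Other incomplete solutions have been constructed before. Kotschwar and Wang \cite[Appendix~B]{KW} found rotationally symmetric conical ends, and Wang \cite{Wa} found asymptotically cylindrical self-shrinking ends for the mean curvature flow. These have bounded curvature.

Our construction is guided by the fact that the level sets of $f$ evolve approximately by Ricci flow; see \cite{MW19} and the related construction in \cite{CT}. We arrange that they form a degenerate neckpinch exactly at infinity. Such singularities of the Ricci flow were shown to exist by Gu and Zhu \cite{GZ}. The profile that we use, a cylinder perturbed by a Hermite polynomial and closed by Bryant caps, and the rate $(1-t)^{-2+2/k}$ are due to Angenent, Isenberg and Knopf \cite{AIK}, following Angenent and Vel\'azquez \cite{AV}. Their existence proof is a shooting argument for an initial value problem. It does not apply to the elliptic equation \eqref{shrinker}, and we do not use it.

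Instead, we write down an explicit approximate solution and correct it by a fixed point argument. The linear theory combines a barrier in the spirit of Anderson and Chow \cite{AC} with an explicit treatment of the slowly decaying Hermite modes. DeTurck's trick \cite{DeT} alone would give a soliton which need not be gradient. We therefore impose the gauge condition on the boundary, as in \cite{An}, and add a constraint damping term, an idea from numerical relativity \cite{GCHM}.

Section \ref{prelim} collects formulas for warped products and facts about the Bryant soliton. In Section \ref{approx} we build the approximate end, and in Section \ref{linear} we construct a right inverse for the linearised equation. Theorems \ref{main} and \ref{curves} are proved in Section \ref{nonlinear}. Appendix \ref{appendix} contains Schauder estimates which are uniform in the size of the drift.

\section{Warped Products and the Bryant Soliton}\label{prelim}

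We fix $n$ and $k$, and put $m=n-2$ and $\kappa=m/2$. The relations $\lesssim$ and $\approx$ hold up to constants depending only on $n$ and $k$. We write $\Delta_f=\Delta-\nabla_{\nabla f}$ and $\Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign for which $\Rm(g)=\Ric$. For any pair $(g,f)$, set
\[
\cE=\Ric+\nabla^2f-\tfrac12g,\qquad s=\Delta_ff+f-\tfrac n2 .
\]
If both vanish, then $S+|\nabla f|^2=f$. The contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\dv\cE-\tfrac12 d\tr\cE-\cE(\nabla f,\cdot)=\tfrac12 ds.
\end{equation}

Suppose that $g=\gamma+2(m-1)Ug_{\Sph^m}$, where $\gamma$ is a metric on a surface with Gauss curvature $K$, and $U,f$ are functions on this surface. Put $F=f-\kappa\log U$. On functions of the base, $\Delta_f$ equals $\Delta_F:=\Delta_\gamma-\nabla^\gamma F$. The tensor $\cE$ has a base component $\cE_B$ and is $\cE_S$ times the metric on the spheres, where
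\begin{equation}\label{warped}
\cE_B=K\gamma+\nabla_\gamma^2F-\tfrac\kappa2(d\log U)^2-\tfrac12\gamma,\qquad
2\cE_S=U^{-1}-1-\Delta_F\log U.
\end{equation}

The Bryant soliton $(\R^{m+1},g_B)$ is complete, rotationally symmetric and positively curved; see \cite{Br} and \cite[Chapter~1]{Ch}. It carries a proper radial function $\beta\geq0$, vanishing only at the tip, with $\Ric=\nabla^2\beta$ and $S+|\nabla\beta|^2=1$. Using $\beta$ as a coordinate, we write
\[
g_B=\frac{d\beta^2}{1-\sigma(\beta)}+2(m-1)p(\beta)g_{\Sph^m},
\]
where $\sigma$ is the scalar curvature. The functions $p$ and $1-\sigma$ are smooth on $[0,\infty)$, positive for $\beta>0$, and have simple zeros at $0$. As $\beta\to\infty$, we have $\sigma\to0$, $p\to\infty$ and $p'/p\to0$. On radial functions, $\cD:=\Delta+\nabla\beta$ equals $(1-\sigma)\partial_\beta^2+\partial_\beta$. In this section, each differentiation of an error term gains a factor $\beta^{-1}$.

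\begin{lemma}[Asymptotics of the Bryant Soliton]\label{bryant}
There is a constant $c_0$ such that
\[
\sigma=\kappa\beta^{-1}+O(\beta^{-2}\log\beta),\qquad p=\beta+\log\beta+c_0+O(\beta^{-1}\log\beta).
\]
\end{lemma}

\begin{proof}
The soliton equation gives $\Delta\beta=\sigma$ and $\cD\log p=1/p$. With $u=1/p$ and $v=p'/p$, this reads
\[
\sigma'=2\kappa(1-\sigma)v-2\sigma,\qquad v'=\frac{u-v}{1-\sigma},\qquad u'=-uv.
\]
Our solution tends to the origin, where the linearisation has eigenvalues $-2,-1,0$. By \cite[Chapter~2]{Ca}, it is exponentially close to a solution on a centre manifold of arbitrarily high differentiability. On that manifold, $v=u+u^2+O(u^3)$ and $\sigma=\kappa u+O(u^2)$. Thus $p'=1+p^{-1}+O(p^{-2})$, and the lemma follows by integration. The bounds on derivatives follow by differentiating these relations.
\end{proof}

The first part of the next lemma is the rotationally symmetric case of the inequality in \cite{AC}, extended to all dimensions.

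\begin{lemma}[A Barrier on the Bryant Soliton]\label{theta}
Let $V_B=2|\Ric|^2/\sigma$.
\begin{enumerate}
\item Every $O(m+1)$-invariant symmetric $2$-tensor $h$ on $(\R\times\R^{m+1},dt^2+g_B)$ satisfies $2\langle\Rm(h),h\rangle\leq V_B|h|^2$.
\item For $b\in(0,1)$, there are $c>0$ and a smooth function $\Theta(\beta)>0$ with
\[
\cD\Theta+V_B\Theta\leq-c(1+\beta)^{-1}\Theta,\qquad \Theta=\beta^{-1-b}\big(1+O(\beta^{-1}\log\beta)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Components of $h$ involving $dt$ do not contribute to $\langle\Rm(h),h\rangle$. Let $K_0,K_1>0$ be the radial and spherical sectional curvatures. In an orthonormal basis of the remaining two components, $\Rm$ acts by
\[
J=\begin{pmatrix}0&\sqrt m K_0\\ \sqrt m K_0&(m-1)K_1\end{pmatrix},
\]
which has eigenvalues $\mu_1>0>\mu_2$. Since $\mu_1J-J^2\leq0$, evaluating on $g_B$ gives $\mu_1\sigma\leq|\Ric|^2$. This proves the first point.

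For the second, let $\theta$ be a smooth radial solution of
\[
\sigma^{-2}e^{-\beta}\dv(\sigma^2e^\beta\nabla\theta)=-(1+\beta)^{-1-b}.
\]
Integration over sublevel sets shows that $\theta'<0$. By Lemma \ref{bryant}, the equation has the form $(1+O(\beta^{-1}))\theta''+(1+O(\beta^{-1}))\theta'=-(1+\beta)^{-1-b}$, so $\theta'=-\beta^{-1-b}(1+O(\beta^{-1}))$. Normalise $\theta$ to vanish at infinity. Since $\cD\sigma=-V_B\sigma$, we have $(\cD+V_B)(\sigma\theta)=-\sigma(1+\beta)^{-1-b}$, and we take $\Theta=b\sigma\theta/\kappa$.
\end{proof}

\section{An Approximate End}\label{approx}

\subsection{The Construction}

On the plane with metric $\gamma_0=dx^2+dy^2$ and Laplacian $\Delta_0$, put
\[
Y=\tfrac12(x\partial_x+y\partial_y),\qquad \cH=\Delta_0-Y+1,\qquad \jy=(1+y^2)^{1/2},\qquad \lx=\log x.
\]
Let $H_j$ be the monic polynomial of degree $j$ with $H_j''-\frac y2H_j'=-\frac j2H_j$. Define
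\[
Q=-a(x)H_k(y),\qquad a(x)=\frac1{(k-3)!}\int_0^\infty \tau^{k-3}e^{-x\tau-\tau^2}d\tau,\qquad \lambda=kx^{2-k}\jy^{k-1}.
\]
Then $a=x^{2-k}(1+O(x^{-2}))$, and an integration by parts shows that $\cH Q=0$.

We need three corrections of second order. Choose even polynomials $K_1$ and $K_2$, of degrees at most $2k-4$ and $2k-2$, such that
\[
K_1''-\tfrac y2K_1'+(k-1)K_1=(H_k')^2-k^2H_{2k-2},\qquad K_2''=(H_k'')^2.
\]
The first equation is solvable because its right hand side has degree at most $2k-4$. Put
\[
u_1=\lambda^2(c_0-\log\lambda^2),\qquad u_2=x^{4-2k}\big(K_1-2k^2\lx H_{2k-2}\big),\qquad u_3=x^{4-2k}K_2.
\]
Then $\cH u_2=x^{4-2k}(H_k')^2+\partial_x^2u_2$. Finally, set
\[
P=1+Q+u_2-u_1,\qquad \beta=P/\lambda^2,\qquad \rho=(P+\lambda^2)^{1/2}.
\]

We work in $\Omega=\{x\geq x_*,\ |y|\leq2x^{1-2/k}\}$ with $x_*$ large. There,
\begin{equation}\label{sizes}
\lambda\jy\lesssim1,\qquad\lambda\lesssim x^{2/k-1},\qquad \jy/x\lesssim x^{-2/k}.
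\end{equation}
Write $u\in\cS(w)$ if $|\partial_x^i\partial_y^ju|\leq C_{ij}\,w\,x^{-i}\jy^{-j}$ for all $i,j$. Then $Q,P-1\in\cS(\lambda\jy)$ and $u_1,u_2,u_3\in\cS(\lambda^2\lx)$. The function $\mu:=YP-P+1=\Delta_0P-\cH(u_2-u_1)$ satisfies
\begin{equation}\label{mu}
\mu-Q_{yy}\in\cS(\lambda^2\lx+\lambda\jy x^{-2}),\qquad\mu\in\cS(\lambda\lx/\jy).
\end{equation}
If $|y|\leq\frac12x^{1-2/k}$, then $P\geq\frac12$. Otherwise $\lambda\approx|y|^{-1}\approx x^{2/k-1}$ and, since $k\geq4$,
\begin{equation}\label{slope}
|P_y|,\ |dP|_{\gamma_0}=\lambda(1+O(\eta)),\qquad \eta:=x^{-4/k}\lx.
\end{equation}
Hence $\{P=0\}$ consists of two curves $y=\pm(1+o(1))x^{1-2/k}$, where $o(1)$ refers to $x\to\infty$. Also, $x^{2/k-1}\lesssim\rho\lesssim1$ on $\{P\geq0\}$.

On the manifold $\hat M=\{(x,y,\zeta)\in\Omega\times\R^{m+1}:|\zeta|^2=P\}\cong[x_*,\infty)\times\Sph^{m+1}$, we define
\begin{equation}\label{ansatz}
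\begin{gathered}
g_0=\gamma+2(m-1)Ug_{\Sph^m},\qquad \gamma=\gamma_0+\frac{\sigma(\beta)}{1-\sigma(\beta)}\frac{dP^2}{\lambda^2},\qquad U=\lambda^2p(\beta),\\
f=\tfrac14(x^2+y^2)+\kappa(P+u_1+u_3).
\end{gathered}
\end{equation}
Both are invariant under $O(m+1)\times\Z_2$, where $\Z_2$ acts by $y\mapsto-y$. From now on, all tensors are assumed to be invariant under this group. Norms and derivatives refer to $g_0$ unless we say otherwise, and $T=O(w)$ means that $|\nabla^jT|\lesssim w\rho^{-j}$ for $j\leq10$. For a small $\delta\in(0,1/k)$, we call $\{\beta\geq x^\delta\}$ the \emph{neck region} and $\{\beta\leq x^\delta\}$ the \emph{cap region}.

\begin{prop}[Properties of the Approximate End]\label{prop-approx}
Let $\delta$ be small, $\varepsilon=\delta/2$, and $x_*$ large. Then $g_0$ is smooth and the following hold.
\begin{enumerate}
\item $\Rm,\nabla^2f=O(\rho^{-2})$ and $S\approx\rho^{-2}$. Away from $\partial\hat M$, the injectivity radius is at least $c\rho$.
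\item The errors of $(g_0,f)$ satisfy $\cE=O(x^{-\varepsilon}\lambda^2\rho^{-4})$ and $s=O(x^{1/k}\lambda^2\rho^{-4})$.
\item The projection of $\nabla f$ to the plane differs from $Y$ by a vector of $\gamma_0$-length $\lesssim\lambda\rho^{-2}$. Moreover, $|\nabla f|^2=(1+o(1))f=(\frac14+o(1))x^2$.
\end{enumerate}
\end{prop}

The last assertion follows from the first two points and the definition of $s$. We prove the others separately in the two regions.

\subsection{The Neck Region}

Here $\rho^2\approx P$. Put $\ell=\lambda/P+1/\jy$. Distinguishing the cases $P\geq\frac12$ and $P\leq\frac12$, we find
\begin{equation}\label{ell}
\lambda\ell\lesssim x^{-\delta},\quad\jy\ell\lesssim P^{-1},\quad\ell^2\lesssim P^{-1},\quad\lambda/P\lesssim\lambda\jy\ell,\quad\beta^{-1}\lesssim\lambda\jy.
\end{equation}
Write $u\in\cT(w)$ if $|\partial_x^i\partial_y^ju|\leq C_{ij}\,w\,\ell^{i+j}(\jy/x)^i$ for all $i,j$. Then $\cS(w)\subset\cT(w)$, elements of $\cT(w)$ are $O(w)$, and $Y$ maps $\cT(w)$ to $\cT(w/P)$. We have $P\in\cT(P)$, $\beta\in\cT(\beta)$ and $P-1,\log P\in\cT(\lambda\jy\lx)$. Lemma \ref{bryant} gives
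\begin{equation}\label{expand}
\begin{aligned}
\gamma&=\gamma_0+(\kappa/P+\alpha_1)\,dP^2,&\alpha_1&\in\cT(\lx/(\beta P)),\\
U&=P+u_1+\lambda^2\log P+r_1,&r_1&\in\cT(\lambda^2\lx/\beta).
\end{aligned}
\end{equation}
In particular, $\gamma-\gamma_0\in\cT(1/\beta)$ and $dU\in\cT(\lambda)$. It follows that $K$ and the mixed sectional curvatures are $o(1/P)$, while the spherical one is $(1+o(1))/(2(m-1)P)$. So, at scale $\rho$, the metric is close to a round cylinder, and
\begin{equation}\label{neck-S}
S=(\kappa+o(1))/P.
\end{equation}

We have $F=\frac14(x^2+y^2)+\kappa(P-\log P+G)$, where $G=u_1+u_3-\log(U/P)$ satisfies
\begin{equation}\label{G}
G\in\cT(\lx/\beta),\qquad G-u_3\in\cT(\lambda\jy\lx^2/\beta).
\end{equation}
Using $YP=P-1+\mu$, we obtain $dF=\gamma(Y,\cdot)+\omega$ with
\begin{equation}\label{omega}
\omega=-\kappa\mu\,dP/P-\alpha_1(YP)\,dP+\kappa\,dG.
\end{equation}
The $y$-component of $\omega$ lies in $\cT(\ell\lx/\beta)$, and its $x$-component is smaller by a factor $\jy/x$. Hence $\nabla f=Y+\omega^\sharp+\kappa\nabla\log U=Y+O(\lambda/P)$. It remains to estimate $\cE$ and $s$; the bound on $\nabla^2f$ then follows from the one on $\cE$.

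\begin{claim}
The components of $\cE_B$ lie in $\cT(x^{-\varepsilon}\lambda^2/P^2)$.
\end{claim}

\begin{proof}
Write $\equiv$ for equality modulo this class. By \eqref{sizes} and \eqref{ell}, a term of size $\lx^2\ell^2/\beta$ can be discarded as soon as it carries an additional factor $\lambda\jy$, $\jy/x$, $1/\beta$ or $\lambda/(P\ell)$. In terms of that size we may therefore drop $x$-derivatives and Christoffel symbols, replace undifferentiated factors $P$ by $1$, and replace $dP$ by $dQ$. By \eqref{warped},
\[
\cE_B=K\gamma+\tfrac12(\Lie_Y\gamma-\gamma)-\tfrac\kappa2(d\log U)^2+\tfrac12\Lie_{\omega^\sharp}\gamma.
\]
The linear part of $K$ is $\partial_x\partial_y\gamma_{xy}-\frac12(\partial_x^2\gamma_{yy}+\partial_y^2\gamma_{xx})$, and each of its terms contains an $x$-derivative. So $K\equiv0$. Next, $\Lie_Y\gamma_0=\gamma_0$, the contribution of $\alpha_1$ can be discarded, and $(d\log U)^2\equiv dP^2/P^2$. Moreover,
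\[
(\Lie_Y-1)\frac{dP^2}P=\frac{dP^2}{P^2}+\frac{2\,dP\,d\mu}P-\frac{\mu\,dP^2}{P^2}.
\]
By \eqref{mu}, the second and third terms of $\cE_B$ thus add up to $\kappa Q_yQ_{yyy}\,dy^2$. By \eqref{G} and \eqref{omega}, the last term is
\[
\tfrac12\Lie_{\omega^\sharp}\gamma\equiv\kappa\big(-(Q_yQ_{yy})_y+\partial_y^2u_3\big)dy^2.
\]
Since $\partial_y^2u_3\equiv Q_{yy}^2$, the sum vanishes.
\end{proof}

\begin{claim}\label{claim-sphere}
We have $\cE_S\in\cT(x^{-\varepsilon}\lambda^2/P^2)$.
\end{claim}

\begin{proof}
Now write $\equiv$ for equality modulo $\cT(x^{-\varepsilon}\lambda^2/P)$. The terms $\Delta_\gamma U-\Delta_0U$ and $\omega(\nabla U)$ have size at most $\lambda\ell\lx/\beta$, so
\[
-2U\cE_S=\Delta_FU-|\nabla U|^2/U+U-1\equiv\cH(U-1)-Q_y^2/P.
\]
By \eqref{expand}, $U-1=Q+u_2+\lambda^2\log P+r_1$. We have $\cH Q=0$, $\cH u_2\equiv Q_y^2$ and $\cH r_1\equiv0$. Since $\cH\lambda^2\in\cS(\lambda^2/\jy^2)$, we also have
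\[
\cH(\lambda^2\log P)\equiv-\lambda^2YP/P\equiv\lambda^2(1-P)/P.
\]
Altogether, $-2U\cE_S\equiv(\lambda^2-Q_y^2)(1-P)/P$. This is $\equiv0$, because $\lambda^2-Q_y^2\in\cS(\lambda^2/\jy^2)$ and $1-P\in\cS(\lambda\jy)$.
\end{proof}

Finally, we compute $s$ modulo $\cT(\lambda^2\lx^2/P^2)$. The terms $\dv_\gamma Y-1$, $\dv_\gamma\omega$, $\omega(Y)$, $|\omega|^2$, $YG$ and $\mu(P-1)/P$ all lie in this class. Hence
\[
\Delta_FF\equiv1-YF\equiv1-\tfrac14(x^2+y^2)-\kappa(P-1)^2/P.
\]
Claim \ref{claim-sphere} gives $\Delta_F\log U\equiv1/P-1$. Therefore
\[
s\equiv1-\kappa(P-1)^2/P+\kappa(1/P-1)+\kappa P-\tfrac n2=1+\kappa-\tfrac n2=0.
\]

\subsection{The Cap Region}

Fix a point $z_0$ on $\{P=0\}$ and put $\lambda_0=\lambda(z_0)$. Let $(t,v)$ be affine coordinates centred at $z_0$, orthonormal for $\lambda_0^{-2}\gamma_0$, with $\partial_v$ pointing in the direction in which $P$ increases fastest. The sets $\{|t|,|v|\leq4x^\delta\}$ cover a neighbourhood of the cap region. On such a set, $O^*(w)$ denotes a quantity which is bounded by $Cx^{C\delta}w$ in the rescaled geometry, together with its derivatives up to a fixed order. Here $C$ is independent of $\delta$.

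By \eqref{slope} and the symbol estimates, $\Lambda:=\lambda/\lambda_0=1+O^*(\eta)$ and $\beta=v+O^*(\eta)$. So $(t,\beta)$ are coordinates. With $\mathsf c=\sigma/(1-\sigma)$, definition \eqref{ansatz} becomes
\[
\lambda_0^{-2}g_0=dt^2+\Lambda^2g_B+(dv^2-\Lambda^2d\beta^2)+4\beta\mathsf c\,(\Lambda\,d\beta\,d\Lambda+\beta\,d\Lambda^2).
\]
Since $\beta\mathsf c$ is smooth on $[0,\infty)$ and $v,\Lambda$ are smooth functions of $(t,\beta)$, the metric is smooth across $\{P=0\}$. At $z_0$, we have $\langle df,dP\rangle_{\gamma_0}=YP+O(\eta)=-1+O(\eta)$, and the flat Hessian of $f$ is bounded. Thus
\begin{equation}\label{cap}
\lambda_0^{-2}g_0=dt^2+g_B+O^*(\eta),\qquad f=f(z_0)+\mathsf bt-\beta+O^*(\eta),
\end{equation}
where the constant $\mathsf b$ satisfies $|\mathsf b|\lesssim x\lambda_0\lesssim x^{2/k}$.

The function $\mathsf bt-\beta$ is a steady soliton potential for $dt^2+g_B$, and $|\mathsf b|\eta\lesssim x^{-2/k}\lx$. Consequently, measured in the rescaled metric,
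\begin{equation}\label{cap2}
\cE=O^*(x^{-2/k}\lx),\qquad\lambda_0^2\nabla f=\mathsf b\partial_t-(1-\sigma)\partial_\beta+O^*(x^{-2/k}\lx).
\end{equation}
In the same way, $\lambda_0^2Y=\mathsf b\partial_t-\partial_\beta+O^*(x^{-2/k}\lx)$. Since $\mathsf b^2\eta\lesssim\lx$ and $\lambda_0^2f(z_0)=\lambda_0^2|df|_{\gamma_0}^2(z_0)+O(\lambda_0^2)=\mathsf b^2+O(1)$, both $\lambda_0^2|\nabla f|^2$ and $\lambda_0^2f$ equal $\mathsf b^2+O^*(\lx)$. Hence $\lambda_0^2s=O^*(\lx)$.

We now fix $\delta$ so small that, here and below, each term $O^*(w\lx)$ is bounded by $x^{1/k}w(1+\beta)^{-2}$, with derivatives at scale $\rho$. As $\rho^2=\lambda^2(1+\beta)$, this completes the proof of Proposition \ref{prop-approx}.\qed

\section{Linear Theory}\label{linear}

Let $E=\{f\geq f_0\}\subset\hat M$ with $f_0$ large, and put $x_0=2\sqrt{f_0}$. The flow of $\nabla f$ is transverse to the level sets of both $x$ and $f$, so $E\cong\Sph^{n-1}\times[0,\infty)$. Constants will be independent of $f_0$. We often use that
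\begin{equation}\label{fast}
\rho|\nabla f|\approx\rho x\gtrsim x^{2/k}.
\end{equation}

\subsection{Weighted Spaces}

Put $\vartheta=\varepsilon/4$, $b=\vartheta/(2k)$ and $N=2k-4+2\vartheta$. With $\Theta$ from Lemma \ref{theta}, define
\[
W=\lambda^{-2-2b}\,\Theta(\beta)\,x^{-N}\jy^{N+2+2b}\approx\lambda^2\rho^{-2}(\jy/x)^{2\vartheta}(\jy/\rho)^{2b}.
\]
By \eqref{sizes},
\begin{equation}\label{W}
x^{-2\vartheta}\lambda^2\rho^{-2}\lesssim W\lesssim x^{-4b}.
\end{equation}
Proposition \ref{prop-approx} shows that $|\nabla\rho|$, $|\nabla f(\rho^2)|$, $\rho|\nabla\log W|$ and $\rho^2|\nabla f(\log W)|$ are bounded.

Let $V(z)$ be the supremum of $2\langle\Rm(h),h\rangle/|h|^2$ at $z$, taken over invariant tensor fields $h$.

\begin{lemma}[The Weight Is a Barrier]\label{barrier}
There are $c,A,L>0$ such that, for $f_0$ large,
\[
\Delta_fW+VW\leq\big(-c\rho^{-2}+A\mathbf 1_{\{|y|\leq L\}}\big)W.
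\]
\end{lemma}

\begin{proof}
In the neck region, $V=(1+o(1))/P$ and $W=P^{-1-b}x^{-N}\jy^{N+2+2b}(1+w)$ with $w\in\cT(\lx/\beta)$. Hence
\[
\frac{\Delta_fW}W=-Y\log W+O(\ell^2)=(1+b)\frac{YP}P-(1+b)+\frac{O(\jy^{-2})+o(1)}P.
\]
Since $YP=P-1+o(1)$, adding $V$ gives $(-b+O(\jy^{-2})+o(1))/P$. This is the claim, as $P=1+o(1)$ for bounded $y$.

In the cap region, $W$ is a constant multiple of $\Theta(\beta)(1+O^*(\eta))$. By \eqref{cap}, \eqref{cap2} and Lemma \ref{theta},
\[
\lambda_0^2\frac{\Delta_fW+VW}W\leq\frac{\cD\Theta+V_B\Theta}\Theta+O^*(x^{-2/k}\lx)\leq-\frac c{1+\beta}.\qedhere
\]
\end{proof}

Fix $\alpha=\frac12$. Let $\|T\|_{j,\alpha;w}$ be the supremum over $z$ of
\[
w(z)^{-1}\Big(\sum_{i\leq j}\rho^i\sup|\nabla^iT|+\rho^{j+\alpha}[\nabla^jT]_\alpha\Big),
\]
computed on the ball of radius $c\rho(z)$ about $z$. We use the spaces $\cX$ and $\cY$ of symmetric $2$-tensors on $E$ with norms $\|\cdot\|_{2,\alpha;W}$ and $\|\cdot\|_{0,\alpha;W/\rho^2}$, and the space $\cZ$ of sections of $T^*E|_{\partial E}$ with norm $\|\cdot\|_{1,\alpha;W/\rho}$. We also put $\|h\|_0=\sup|h|/W$.

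Let $\nu=\nabla f/|\nabla f|$. For a $1$-form $\xi$, put $\pi(\xi)=\nu\otimes\xi+\xi\otimes\nu-\xi(\nu)\,\nu\otimes\nu$. Then $\Pi h:=\pi(h(\nu,\cdot))$ is the orthogonal projection onto the components of $h$ that involve $\nu$. With $\hat h=h-\frac12(\tr h)g_0$, define
\[
\bL h=\Delta_fh+2\Rm(h)-A\,\Pi h,\qquad\bB h=\big(\dv\hat h-h(\nabla f,\cdot)\big)\big|_{\partial E}.
\]
The aim of this section is the following result.

\begin{prop}[Right Inverse]\label{inverse}
For $f_0$ large, there is a linear map $\mathbf T\colon\cY\times\cZ\to\cX$, with norm bounded independently of $f_0$, such that $h=\mathbf T(\Phi,\Psi)$ solves $\bL h=\Phi$ and $\bB h=\Psi$.
\end{prop}

\subsection{A Damped Problem}

Let $\chi(y)\in[0,1]$ be an even cut-off function which equals $1$ on $[-L,L]$ and is supported in $[-2L,2L]$. Put $\bL_1=\bL-A\chi(1-\Pi)$, and write $\hat h^\top$ for the restriction of $\hat h$ to $T\partial E$.

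\begin{lemma}[Solvability of the Damped Problem]\label{damped}
For $f_0$ large and $(\Phi,\Psi)\in\cY\times\cZ$, there is a unique $h\in\cX$ with $\bL_1h=\Phi$, $\hat h^\top=0$ and $\bB h=\Psi$. It satisfies
\begin{equation}\label{damped-est}
\|h\|_\cX\lesssim\|\Phi\|_\cY+\|\Psi\|_\cZ,\qquad\|h\|_0\lesssim\|\Phi\|_\cY+x_0^{-2/k}\|\Psi\|_\cZ.
\end{equation}
\end{lemma}

\begin{proof}
First consider the problem on $\{f_0\leq f\leq j\}$, where $j\geq4f_0$, with $h=0$ on $\{f=j\}$. Where $h\neq0$, Kato's inequality gives $(\Delta_f+V-A\chi)|h|\geq-|\Phi|$. By Lemma \ref{barrier} and the maximum principle,
\[
\|h\|_0\leq C\|\Phi\|_\cY+\sup_{\partial E}|h|/W.
\]
On $\partial E$, the condition $\hat h^\top=0$ means that $h^\top=-\frac1{n-3}h(\nu,\nu)g_0^\top$. Thus
\[
|h|\lesssim|h(\nu,\cdot)|=|\dv\hat h-\Psi|/|\nabla f|.
\]
We estimate $\nabla h$ by Proposition \ref{schauder} and use \eqref{fast}, obtaining
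\[
\sup_{\partial E}|h|/W\lesssim x_0^{-2/k}\big(\|h\|_0+\|\Phi\|_\cY+\|\Psi\|_\cZ\big).
\]
For $f_0$ large, this proves the second estimate in \eqref{damped-est}.

By \eqref{triangular}, the boundary conditions are triangular, with Dirichlet and Neumann operators on the diagonal. Scaling the off-diagonal term to zero is a homotopy of elliptic boundary problems, so the index is zero. Hence the truncated problem is uniquely solvable. Letting $j\to\infty$ and applying Proposition \ref{schauder}, we obtain a solution on $E$ which satisfies \eqref{damped-est}.

For uniqueness, note that $\Delta_ff<0$ and $\nabla f(W)/f=o(\rho^{-2})W$. So $fW$ is also a supersolution of $\Delta_f+V-A\chi$. Comparing $|h|$ with $CW+\tau fW$ and letting $\tau\to0$, we see that the estimates above hold for every solution in $\cX$.
\end{proof}

\subsection{The Slow Modes on the Cylinder}

To remove the term $A\chi(1-\Pi)$, we solve an equation on the cylinder explicitly. The modes which decay more slowly than $x^{-N}$ are integrated from infinity.

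\begin{lemma}[Right Inverse on the Cylinder]\label{cylinder}
Let $c\in\{0,1\}$ and let $x_1$ be large. To each continuous function $G$ on $\{x\geq x_1\}$, supported in $\{|y|\leq2L\}$ and with $x^NG$ bounded, one can linearly assign a weak solution of $(\Delta_0-Y+c)u=G$ on $\{x>x_1\}$ such that
\[
|u|\lesssim x^{-N}\jy^{N+2c+b}\sup|x^NG|.
\]
If $G$ is even in $y$, then so is $u$.
\end{lemma}

\begin{proof}
Assume $|G|\leq x^{-N}$ and put $N'=N+2c+b$. The interval $[N+2c,N']$ contains no integer. Let $G_j(x)$ be the coefficient of $H_j$ in the Hermite expansion of $G(x,\cdot)$, and put $G^\perp=G-\sum_{j<N'}G_jH_j$.

For $j<N'$, the equation $a''-\frac x2a'+(c-\frac j2)a=0$ has a solution $a_j\sim x^{2c-j}$, a parabolic cylinder function. Since $N+2c-j>0$, the function
\[
w_j(x)=a_j(x)\int_x^\infty a_j(t)^{-2}e^{t^2/4}\int_t^\infty a_j(\tau)e^{-\tau^2/4}G_j(\tau)\,d\tau\,dt
\]
is bounded by $Cx^{-N}$. It satisfies $(\Delta_0-Y+c)(w_jH_j)=G_jH_j$.

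Let $\mathsf P^y_t$ be the semigroup of $\partial_y^2-\frac y2\partial_y$, and put $z=e^{-t/2}$. By Mehler's formula, $\mathsf P_t^yG$ is the convolution of $G$ with a Gaussian of variance $2(1-z^2)$, evaluated at $zy$. For $z\leq\frac12$, its $j$-th derivative in $z$ is bounded by $C_jx^{-N}\jy^j$, and its Taylor coefficients at $z=0$ are $G_jH_j$. Therefore
\[
|\mathsf P_t^yG^\perp|\lesssim x^{-N}(z\jy)^{N'}.
\]
Indeed, this follows from Taylor's theorem if $z\jy\leq\frac12$, and it holds term by term otherwise.

Let $\mathsf P^x_t$ be the Dirichlet semigroup of $\partial_x^2-\frac x2\partial_x$ on $(x_1,\infty)$. For $x_1$ large, the maximum principle gives $\mathsf P_t^xx^{-N}\leq e^{(N/2+b/4)t}x^{-N}$. So the integrand in
\[
u=\sum_{j<N'}w_jH_j-\int_0^\infty e^{ct}\,\mathsf P_t^x\mathsf P_t^yG^\perp\,dt
\]
is bounded by $Ce^{-bt/4}x^{-N}\jy^{N'}$, and $u$ has the required properties.
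\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Fix a large $L'>2L$. In this proof, $o(1)$ tends to zero as $f_0\to\infty$ with $L'$ fixed. On $\{|y|\leq2L'\}$, the metric $g_0$ differs by $o(1)$ from the cylinder $\gamma_0+g_S$, where $g_S=2(m-1)g_{\Sph^m}$. Likewise, $\nabla f-Y$ and $\nu-\partial_x$ are $o(1)$, together with their derivatives. Writing $\nabla_{\nabla f}h=\Lie_{\nabla f}h-\nabla^2f*h$, we see that there
\begin{equation}\label{model}
\bL(v_0\,dy^2+v_1g_S)=(\Delta_0-Y)v_0\,dy^2+(\Delta_0-Y+1)v_1\,g_S,
\end{equation}
up to a second order operator with coefficients $o(1)$.

Given $(\Phi,\Psi)$, let $h_1$ be the solution from Lemma \ref{damped}. Then $\bL h_1=\Phi+G$ with $G=A\chi(1-\Pi)h_1$. Interpolating between the two estimates in \eqref{damped-est} gives
\[
\|G\|_\cY\lesssim\|\Phi\|_\cY+o(1)\|\Psi\|_\cZ.
\]
As $G$ is invariant and $G(\nu,\cdot)=0$, it equals $G_0\,dy^2+G_1g_S$ up to an error of norm $o(1)\|G\|_\cY$. Extend $G_0$ and $G_1$ to $\{x\geq x_0/2\}$ by reflecting in the $x$-direction across $\partial E$ and cutting off. Let $v_c$ be the solution assigned to $G_c$ by Lemma \ref{cylinder}. By the interior Schauder estimate on the cylinder (Appendix \ref{appendix}), its local $C^{2,\alpha}$-norms on $E\cap\{|y|\leq2L'\}$ are bounded by $C\jy^{-b}W\|G\|_\cY$. Put
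\[
h_2=\chi_1(y/L')\,(v_0\,dy^2+v_1g_S),
\]
where $\chi_1$ is even, equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The commutator of $\Delta_0-Y$ with the cut-off has bounded coefficients and is supported in $\{|y|\geq L'\}$. Moreover, $h_2(Y,\cdot)=\frac y2\chi_1v_0\,dy$. Together with \eqref{model}, this yields
\[
\|h_2\|_\cX\leq C\|G\|_\cY,\qquad\|\bL h_2-G\|_\cY\leq(CL'^{-b}+o(1))\|G\|_\cY,\qquad\|\bB h_2\|_\cZ\leq CL'\|G\|_\cY,
\]
with $C$ independent of $L'$.

Now $(\bL,\bB)(h_1-h_2)=(\Phi,\Psi)-(\bL h_2-G,\bB h_2)$. Give $\cY\times\cZ$ the norm $\|\Phi\|_\cY+L'^{-2}\|\Psi\|_\cZ$. Choosing first $L'$ and then $f_0$ large, the map $(\Phi,\Psi)\mapsto(\bL h_2-G,\bB h_2)$ has norm at most $\frac12$. A Neumann series finishes the proof.
\end{proof}

\section{The Exact End}\label{nonlinear}

\subsection{Solving the Soliton Equation}

We keep the function $f$ and look for $g=g_0+h$ with $\|h\|_\cX\leq1$. As before, $\nabla$, $\cE$ and $s$ refer to $g_0$. Define
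\[
D^l=g^{ij}\big(\Gamma(g)-\Gamma(g_0)\big)^l_{ij},\qquad w=s+(g^{ij}-g_0^{ij})\nabla_i\nabla_jf,\qquad Z=w\frac{\nabla f}{|\nabla f|^2},
\]
and
\[
X=\nabla f-D+Z,\qquad\xi=\nabla^gf-X,\qquad T=\frac A{2|\nabla f|}\,\pi\big(g(\xi,\cdot)\big).
\]
The term $Z$ is chosen so that the scalar error $s_g$ of $(g,f)$ is controlled by $\xi$. Indeed, direct computation gives
\begin{equation}\label{xi}
s_g=-\xi(f),\qquad g(\xi,\cdot)=g(D-Z,\cdot)-h(\nabla f,\cdot).
\end{equation}
We solve the boundary value problem
\begin{equation}\label{bvp}
\Ric_g+\tfrac12\Lie_Xg-\tfrac12g=T\quad\text{in }E,\qquad\xi=0\quad\text{on }\partial E.
\end{equation}

\begin{prop}[Solution of the Gauged Problem]\label{gauged}
For $f_0$ large, \eqref{bvp} has a solution with $\|h\|_\cX\leq1$. It is smooth in the interior of $E$ and satisfies $|X-\nabla f|+\rho|\nabla(X-\nabla f)|\lesssim W/\rho$.
\end{prop}

\begin{proof}
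By DeTurck's computation,
\[
\Ric_g-\tfrac12\Lie_Dg=\Ric_{g_0}-\tfrac12\big(\Delta h+2\Rm(h)-\Ric\circ h-h\circ\Ric\big)+\mathcal Q(h).
\]
Here $\mathcal Q(h)$ is a sum of terms $h*\nabla^2h$, $\nabla h*\nabla h$ and $\Rm*h*h$, with coefficients depending smoothly on $h$. The large vector field $\nabla f$ enters only linearly, through
\[
\Lie_{\nabla f}g=2\nabla^2f+\nabla_{\nabla f}h+\nabla^2f\circ h+h\circ\nabla^2f.
\]
Using also \eqref{xi}, we see that \eqref{bvp} is equivalent to
\begin{align*}
\bL h&=2\cE+\cE\circ h+h\circ\cE+2\mathcal Q(h)+\Lie_Zg-A|\nabla f|^{-1}\pi\big(g(D-Z,\cdot)\big),\\
\bB h&=\big(\dv\hat h-g(D,\cdot)\big)+g(Z,\cdot).
\end{align*}

We estimate the right hand sides. By Proposition \ref{prop-approx} and \eqref{W}, $\|\cE\|_\cY\lesssim x_0^{-\varepsilon/2}$ and $\rho^2\cE=O(x^{-\varepsilon})$. The terms $\mathcal Q(h)$ and $\dv\hat h-g(D,\cdot)=h*\nabla h$ are quadratic, so they gain a factor $\sup W\lesssim x_0^{-4b}$. By \eqref{fast} and \eqref{W},
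\[
\|Z\|_{1,\alpha;W/\rho}\lesssim\sup_E\frac{1+x^{1/k+2\vartheta}}{\rho x}\lesssim x_0^{-1/(2k)}.
\]
Finally, $\|D\|_{1,\alpha;W/\rho}\lesssim1$, and the term containing $D$ has the extra factor $|\nabla f|^{-1}$. The same bounds apply to differences.

Thus the right hand sides define a map from the unit ball of $\cX$ to $\cY\times\cZ$ whose norm and Lipschitz constant tend to zero as $f_0\to\infty$. Its composition with $\mathbf T$ is a contraction, and the fixed point solves \eqref{bvp}. Smoothness follows from elliptic regularity, and the bound on $X-\nabla f=Z-D$ was just obtained.
\end{proof}

\begin{prop}[Vanishing of the Gauge]\label{gauge}
For $f_0$ large, $\xi\equiv0$. Hence $(g,f)$ solves \eqref{shrinker}, with $\nabla^gf=X$ and $S_g+|\nabla^gf|_g^2=f$.
\end{prop}

\begin{proof}
In this proof, all derivatives and norms refer to $g$. By \eqref{bvp}, the error tensor of $(g,f)$ is $\frac12\Lie_\xi g+T$. Inserting this and $s_g=-\xi(f)$ into \eqref{bianchi} gives
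\[
\Delta\xi+\Ric(\xi)-[\nabla f,\xi]=-2\dv T+d\tr T+2T(\nabla f,\cdot).
\]
The tensor $T$ is linear in $\xi$, with coefficients $O(1/x)$ whose first derivatives are $O(1/(\rho x))$. So the right hand side is bounded by $C(|\xi|+|\nabla\xi|)$. By \eqref{xi}, $|\xi|\lesssim x$, and therefore $|T|\lesssim1$.

Since $\nabla f=X+\xi$, we have $[\nabla f,\xi]=\nabla_X\xi-\nabla_\xi X$. Taking the inner product with $\xi$ and using \eqref{bvp} again, we find
\[
\tfrac12(\Delta-X)|\xi|^2\geq|\nabla\xi|^2-(\tfrac12g+T)(\xi,\xi)-C|\xi|(|\xi|+|\nabla\xi|)\geq-C_1|\xi|^2,
\]
where $C_1$ is independent of $f_0$.

On the other hand, $X(f)=(1+o(1))f$, $|\nabla f|^2\lesssim f$, and $|\Delta f|\lesssim\rho^{-2}+xW/\rho=o(f)$. Fix $j>4C_1+2$. For $f_0$ large, we then have $(\Delta-X)f^j\leq-\frac j2f^j$. The function $|\xi|^2/f^j$ vanishes on $\partial E$ and tends to zero at infinity, and the two differential inequalities exclude a positive interior maximum. So $\xi=0$, and hence $T=0$ and $s_g=0$.
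\end{proof}

We replace $f_0$ by $f_0+1$, so that $g$ is smooth up to the boundary. Then $(E,g,f)$ is a shrinking end.

\subsection{The Geometry of the End}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{W}, the tensors $h$ and $\rho^2(\Rm_g-\Rm_{g_0})$ are uniformly small and tend to zero at infinity. The gradient of $2\sqrt f$ has length $1+o(1)$, so $r=(1+o(1))2\sqrt f=(1+o(1))x$. Point 3 now follows from Propositions \ref{prop-approx} and \ref{gauge}.

In the cap region, \eqref{cap} gives
\begin{equation}\label{cap-S}
S=(\sigma(\beta)+o(1))\lambda^{-2},\qquad\lambda^{-2}=(k^{-2}+o(1))\,x^{2-4/k}.
\end{equation}
In the neck region, \eqref{neck-S} shows that $S$ is bounded if $P\geq\frac12$ and that $S\lesssim x^{-\delta}x^{2-4/k}$ otherwise. Since $\sigma\leq\sigma(0)=1$, Point 1 follows.

In the neck region, the volume form integrated over $\Sph^m$ is $(c+o(1))P^{m/2}dx\,dy$ for some $c=c(n)>0$. The volume of the cap region over $[x,x+1]$ tends to zero. Substituting $y=x^{1-2/k}\tau$, the volume over $[x,x+1]$ is therefore
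\[
(c+o(1))\,x^{1-2/k}\int_{-1}^1(1-\tau^k)^{m/2}d\tau.
\]
Integration in $x$ gives Point 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
In the parameter $\tau=-\log(1-t)$, the curve $q_t$ is an integral curve of $X$. By Propositions \ref{prop-approx} and \ref{gauged}, $X(x)=(\frac12+o(1))x$, so $x\to\infty$ along it. Moreover, $X(\log f)=1-S/f$ and $S/f\lesssim x^{-4/k}$, which is integrable in $\tau$. Hence $(1-t)f(q_t)$ has a positive limit.

The hypersurface $\Sigma=\{y=0\}$ is preserved by $X$. On sets where $y$ is bounded, $g$ converges to the cylinder as $x\to\infty$, which gives Point 2. This convergence, like the one below, is first obtained in $C^{2,\alpha}$. It becomes smooth by Shi's local derivative estimates for the Ricci flow $g(t)$.

Now let $q\notin\Sigma$. On $\{P\geq\frac12\}$, the function $X(y)-y/2$ is odd in $y$ and tends to zero in $C^1$, so $X(y)=(\frac12+o(1))y$. For every $R$, the set $\{|y|\leq R\}$ lies in $\{P\geq\frac12\}$ once $x$ is large. The curve therefore leaves this set and does not return, that is, $|y|\to\infty$.

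We claim that, along the curve,
\begin{equation}\label{trap}
\lambda^2X(\beta)=-(1-\sigma(\beta))+o(1).
\end{equation}
In the cap region, this follows from \eqref{cap2} and the bound on $X-\nabla f$. In the neck region, $\sigma=o(1)$ and $X(P)=P-1+o(1)$. Since $Y\log\lambda=\frac12+O(\jy^{-2})$, we also have $2PX(\log\lambda)=P+o(1)$. Thus $\lambda^2X(\beta)=X(P)-2PX(\log\lambda)=-1+o(1)$, as claimed.

For every $\beta_0>0$, the function $1-\sigma$ has a positive lower bound on $[\beta_0,\infty)$. As $\lambda\leq1$, equation \eqref{trap} forces $\beta(q_t)\to0$. The convergence to $\R$ times the Bryant soliton now follows from \eqref{cap}. Finally, \eqref{cap-S} gives
\[
S(q,t)=\frac{S(q_t)}{1-t}=(k^{-2}+o(1))\frac{(4f(q_t))^{1-2/k}}{1-t}=(c(q)+o(1))(1-t)^{-2+2/k}.\qedhere
\]
\end{proof}

\appendix

\section{Schauder Estimates with Large Drift}\label{appendix}

At the curvature scale, the drift in $\Delta_f$ has size $\rho|\nabla f|\to\infty$, so we need estimates which do not depend on it. In the interior, such estimates go back to Brandt \cite{Bra}; see also Krylov and Priola \cite{KP}. We include a proof which also covers our boundary conditions.

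\begin{lemma}[Constant Coefficients]\label{const}
Let $\theta\in(0,1]$ and $B\geq0$. Let $u\in C^{2,\alpha}$ have compact support and put $G=\Delta u-B\partial_nu$. On $\R^n$, we have $[\nabla^2u]_\alpha\leq C[G]_\alpha$. On $H=\{z_n\geq0\}$, with $\nabla'$ denoting tangential derivatives, we have
\[
[\nabla^2u]_\alpha\leq C[G]_\alpha+C\min\big\{[\nabla'^2u]_{\alpha,\partial H},\ [\nabla'(\partial_nu-\theta Bu)]_{\alpha,\partial H}\big\}.
\]
The constant $C$ is independent of $B$.
\end{lemma}

\begin{proof}
In the second case, extend $G$ evenly. The function
\[
u_G(z)=-\int_0^\infty(e^{t\Delta}G)(z-Bte_n)\,dt
\]
solves $(\Delta-B\partial_n)u_G=G$ and tends to zero at infinity. The bounds $|\nabla^je^{t\Delta}G|\leq Ct^{(\alpha-j)/2}[G]_\alpha$ for $j=2,3$ are invariant under translation. Splitting the integral at $t=|z-z'|^2$ gives $[\nabla^2u_G]_\alpha\leq C[G]_\alpha$. On $\R^n$, the maximum principle gives $u=u_G$, and we are done.

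On $H$, the bounded solution of the homogeneous equation with boundary values $w$ is $\mathsf Pw=e^{-z_n\mathsf D}w$, where $\mathsf D$ has the symbol $\mathsf D(\zeta)=\sqrt{B^2/4+|\zeta|^2}-B/2$. The operator $\mathsf P$ is a contraction in $L^\infty$, and $|\partial^\gamma\mathsf D(\zeta)|\leq C_\gamma|\zeta|^{1-|\gamma|}$ uniformly in $B$. So the Littlewood-Paley pieces $w_j$ of $w$ satisfy $\|\nabla^i\mathsf Pw_j\|_\infty\leq C2^{ij}\|w_j\|_\infty$ for $i\leq3$. Summing over $j$ gives $[\nabla^2\mathsf Pw]_\alpha\leq C[\nabla'^2w]_\alpha$. As $u=u_G+\mathsf P((u-u_G)|_{\partial H})$, the first bound follows.

For the second, put $u_1=u_G-\mathsf P(u_G|_{\partial H})$. Then $[\nabla^2u_1]_\alpha\leq C[G]_\alpha$ and, on $\partial H$,
\[
(\mathsf D+\theta B)u=\partial_nu_1-(\partial_nu-\theta Bu).
\]
The multipliers $\zeta_i/(\mathsf D(\zeta)+\theta B)$ satisfy Mikhlin's conditions uniformly in $B$, so they are bounded on homogeneous H\"older spaces. This estimates $[\nabla'^2u]_{\alpha,\partial H}$, and we apply the first bound.
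\end{proof}

\begin{prop}[Weighted Schauder Estimates]\label{schauder}
Suppose that $h\in C^{2,\alpha}_{\mathrm{loc}}(E)$ satisfies $\bL_1h=\Phi$, $\hat h^\top=0$ and $\bB h=\Psi$. Then the contribution of a point $z$ to $\|h\|_\cX$ is at most
\[
C\big(\|h\|_0+\|\Phi\|_\cY+\|\Psi\|_\cZ\big).
\]
Only the equation and the norms on $\{f(z)/2\leq f\leq2f(z)\}$ are used.
\end{prop}

\begin{proof}
Rescale so that $\rho(z)=1$, and fix a small $\iota>0$. If the integral curve of $-\nabla f$ from $z$ meets $\partial E$ within time $\iota/2$, let $z_0$ be the point where it does. Otherwise, let $z_0=z$. Put $B=|\nabla f|(z_0)$, which is large by \eqref{fast}.

Choose normal coordinates $z'$ on the level set of $f$ through $z_0$, and extend them by the flow of $\partial_n:=\nabla f/B$. We work in the box $\{|z'|\leq\iota,\ 0\leq z_n\leq\iota B\}$ in the first case, and in $\{|z'|\leq\iota,\ |z_n|\leq\iota B/4\}$ in the second. The weights $\rho$ and $W$ vary by a bounded factor on the box. The tensor $\Lie_{\partial_n}g_0=2\nabla^2f/B$ and its derivatives are $O(1/B)$. By Gr\"onwall's inequality, $(g_0)_{ij}=\delta_{ij}+O(\iota)$ on the box, with bounded derivatives. Since $\nabla_{\nabla f}\hat h=\Lie_{\nabla f}\hat h-\nabla^2f*\hat h$, the equation reads
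\[
g_0^{ij}\partial_i\partial_j\hat h-B\partial_n\hat h=\hat\Phi+O(1)*\partial\hat h+O(1)*\hat h.
\]

On the boundary, $(g_0)_{an}=0$ for $a<n$, and $(g_0)_{nn}=1+O(1/B)$ with derivatives. Also, $\hat h^\top=0$ implies $h_{nn}=\theta\hat h_{nn}$ with $\theta=(n-3)/(n-2)$. So the boundary conditions become
\begin{equation}\label{triangular}
\begin{aligned}
\hat h_{ab}&=0,\\
(\partial_n-B)\hat h_{an}&=O(1)*\Psi+O(1)*\hat h,\\
(\partial_n-\theta B)\hat h_{nn}&=O(1)*\Psi+O(1)*\hat h+O(1)*\partial_a\hat h_{bn}.
\end{aligned}
\end{equation}

Take a cut-off function of $(z',z_n/B)$ which is independent of $z_n$ near the boundary. Its commutator with $B\partial_n$ is bounded independently of $B$. We multiply by it and apply Lemma \ref{const} to $\hat h_{ab}$, $\hat h_{an}$ and $\hat h_{nn}$, in this order. The terms $(g_0^{ij}-\delta^{ij})\partial_i\partial_j\hat h$ are absorbed for $\iota$ small. The lower order terms are removed by interpolation and the usual iteration over nested boxes.
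\end{proof}

The interior part of this proof also applies on the cylinder $\R^2\times\Sph^m$, with $\rho=1$, drift $Y$ and weight $x^{-N}\jy^{N+2+b}$. This is the estimate used in the proof of Proposition \ref{inverse}.

\end{document}
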